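# Stochastic Optimization via Self-Repellent Random Walks: Sharp Finite-Time Bounds for Every Repellence Strength

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider distributed stochastic optimization in which a token carries the iterate along a self-repellent random walk (SRRW) of strength $\alpha$. Hu, Doshi and Eun proved a central limit theorem (CLT) for this algorithm. It holds for fixed $\alpha$ and assumes that the empirical measure of the token stays away from the boundary of the simplex. We prove a finite-time version that needs no stability assumption and is uniform over $\alpha\in[0,\infty]$.

Let $\beta_n=(n+1)^{-b}$ and $\gamma_n=(n+1)^{-a}$ be the step sizes of the iterate and of the empirical measure, with any $a,b\in(0,1]$. For smooth strongly convex problems (with the usual curvature condition if $b=1$), the optimization error is within Wasserstein distance $C(\beta_n+\gamma_n)$ of an explicit Gaussian. The constant $C$ does not depend on $\alpha$, and the order is optimal for every $(a,b)$. Up to $O(\beta_n^2+\gamma_n^2)$, the mean square error has exact order
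$$\frac{\beta_n}{(1+\alpha)^2}+\frac{\beta_n^2}{\beta_n+(1+\alpha)\gamma_n}.$$
Strong repellence therefore improves the rate itself, from $1/n$ to $1/n^2$. In general no token rule does better.

## 1 Introduction

Many learning problems on a network $\mathcal N=\{1,\dots,N\}$ ask for a minimizer $\theta^*\in\mathbb R^D$ of $\sum_i\mu_iF(\theta,i)$, where $F(\cdot,i)$ is known only to node $i$. A token algorithm passes the current iterate from neighbor to neighbor, and the node $i$ holding it takes a step in a direction $H(\theta,i)$, typically $-\nabla_\theta F(\theta,i)$. The error depends on how evenly the token spreads its visits.

**Self-Repellent Random Walk.** Let $P$ be an ergodic reversible Markov kernel with stationary distribution $\mu$. For a positive probability vector $x$, Doshi et al. (2023) introduced the kernel
$$K_{ij}[x]=\frac{P_{ij}(x_j/\mu_j)^{-\alpha}}{\sum_kP_{ik}(x_k/\mu_k)^{-\alpha}},$$
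which penalizes over-visited nodes. We include its limit $\alpha=\infty$, in which the token moves to a neighbor with the smallest $x_j/\mu_j$. The SA-SRRW algorithm of Hu et al. (2024a) is the stochastic approximation (SA)
$$X_n\sim K_{X_{n-1},\cdot}[x_{n-1}],\qquad x_n=x_{n-1}+\gamma_n(\delta_{X_n}-x_{n-1}),\qquad \theta_n=\theta_{n-1}+\beta_nH(\theta_{n-1},X_n).\tag{1}$$

**Asymptotic Theory of SA-SRRW.** Theorem 3.3 of Hu et al. (2024a) is a CLT for $(\theta_n-\theta^*)/\sqrt{\beta_n}$ with $a,b\in(1/2,1]$. It distinguishes three cases:

- (i) $a<b$, where the covariance is $O(1/\alpha^2)$;
- (ii) $a=b$, where the covariance is given implicitly;
- (iii) $a>b$, where the covariance does not depend on $\alpha$.

The theorem assumes that $x_n$ stays in a compact subset of the open simplex, and case (iii) needs a further hypothesis. Because $n\to\infty$ is taken first, it does not say what a large $\alpha$ achieves after $n$ steps.

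**Finite-Time and Related Approaches.** Hu et al. (2024b) extend the CLT to general two-timescale SA with bounded iterates. Gaussian approximation rates are known for linear two-timescale SA (Butyrin et al., 2025) and for single-timescale SA (Haque et al., 2026; Kong and Srikant, 2026). Zhang and Xie (2026) obtain sharp Wasserstein rates for SA driven by a fixed Markov chain, assuming moment stability. These results give no uniformity in $\alpha$. As $\alpha$ grows, the kernel in (1) becomes discontinuous and can be reducible, and the limiting covariance degenerates.

For sampling, Hu et al. (2025) move the repellence into the target distribution, and Hu et al. (2026) prove stability of a score-based variant. Ding and Anantharam (2026) obtain error $O(\sqrt{\log n}/n)$ with a different walk that penalizes edge counts. McNulty and Raban (2026) obtain $O(1/n)$ without graph constraints. Low-discrepancy orderings are also known to accelerate SGD when the data can be accessed freely (Lu et al., 2022).

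**Our Contributions.**

1. We prove a sub-Gaussian bound on $x_n-\mu$ for all $a$ and $\alpha$. It turns the stability assumption on $x_n$ into a theorem (Lemma 3.1).
2. Our main result is a finite-time Gaussian approximation of $(\theta_n,x_n)$ that is uniform in $\alpha$ and has no logarithmic loss (Theorem 3.2). Its order is optimal (Proposition 4.1).
3. We determine the mean square error (MSE) jointly in $n$ and $\alpha$ (Theorem 3.3). For $a\ge b$ and large $\alpha$ it matches a lower bound valid for every token sequence.
4. For fixed $\alpha$ we recover the CLT of Hu et al. (2024a) under local hypotheses only, on the sharp range $a>b/2$, with an explicit covariance in all three cases (Corollary 3.4).

## 2 Preliminaries and Model Setup

### 2.1 Basic Notations and Definitions

We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|_p$ for the $L^p$ norm, and $\mathcal W_1$ for the 1-Wasserstein distance. Let $\mathcal F_n=\sigma(X_0,\dots,X_n)$ and $\mu_*=\min_i\mu_i$.

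Let $\mathsf T$ be the space of vectors in $\mathbb R^N$ with zero sum. By reversibility, $\mathsf T$ has a basis $u_1,\dots,u_{N-1}$ with $P^Tu_l=\lambda_lu_l$ and $\sum_iu_l(i)u_{l'}(i)/\mu_i=1_{\{l=l'\}}$, where $-1<\lambda_1\le\dots\le\lambda_{N-1}<1$. Put
$$A=I+P^T,\qquad U=\sum_{l<N}\frac{1+\lambda_l}{1-\lambda_l}u_lu_l^T .$$
Let $\mathbf H(\theta)$ be the matrix with columns $H(\theta,i)$. Let $h(\theta)=\mathbf H(\theta)\mu$ and $\mathbf H=\mathbf H(\theta^*)$. Finally, set
$$\eta_n=\beta_n+\gamma_n,\qquad \epsilon_n=\min\{1,(1+\alpha)\gamma_n\},\qquad \iota=1_{\{b=1\}} .$$

The initial values are deterministic, and $x_0$ has positive entries. Constants $c,C>0$, including those in $O(\cdot)$ and $\asymp$, may depend on $P,H,a,b,\theta_0$. **They do not depend on $n$, $\alpha$, $x_0$ or $X_0$**, except in statements made for a fixed $\alpha$.

### 2.2 Key Assumptions and Discussions

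- **(A1)** $\beta_n=(n+1)^{-b}$ and $\gamma_n=(n+1)^{-a}$ with $a,b\in(0,1]$.
- **(A2)** Each $H(\cdot,i)$ is Lipschitz, and $h(\theta^*+e)=Je+O(|e|^2)$ for some matrix $J$.
- **(A3)** For some inner product and some $m>0$, $\langle e,h(\theta^*+e)\rangle\le-m\langle e,e\rangle$ for all $e$. If $b=1$, then $m>1$.

For SGD, these hold when each $F(\cdot,i)$ has a Lipschitz gradient and the average objective is $m$-strongly convex and $C^3$ near $\theta^*$. The individual functions need not be convex. A constant factor in $\beta_n$ can be absorbed into $H$, so the condition $m>1$ only asks that this factor be large enough.

No boundedness of $\theta_n$ or $x_n$ is assumed. The global condition (A3) serves the finite-time bounds and is dropped in Corollary 3.4.

## 3 Finite-Time Analysis of the SA-SRRW Algorithm

We begin with the token, then treat the optimization iterate, and finally return to fixed $\alpha$. Proofs are in the appendices.

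**Lemma 3.1.** *Under (A1), for all $n\ge0$ and $\alpha\in[0,\infty]$,*
$$\mathbb E\exp\big(c\,\epsilon_n|x_n-\mu|^2/\gamma_n^2\big)\le C .$$

Since $\epsilon_n\ge\gamma_n$, the Borel–Cantelli lemma gives $x_n\to\mu$ almost surely. In particular, almost every path of $x_n$ stays in a compact subset of the open simplex.

**Gaussian approximation.** Let $g_k$ be i.i.d. $N(0,U)$, and let $\alpha_k=\min\{\alpha,(1-\gamma_k)/(2\gamma_k)\}$. Starting from $\hat x_0=0$ and $\hat\theta_0=0$, define a centered Gaussian process by
$$v_k=g_k-\alpha_kA\hat x_{k-1},\qquad \hat x_k=\hat x_{k-1}+\gamma_k(v_k-\hat x_{k-1}),\qquad \hat\theta_k=\hat\theta_{k-1}+\beta_k(J\hat\theta_{k-1}+\mathbf Hv_k).\tag{2}$$
The cap on $\alpha_k$ keeps this recursion stable. For fixed finite $\alpha$ it is eventually inactive.

**Theorem 3.2.** *Under (A1)–(A3), the following hold for all $n\ge1$ and all $\alpha\in[0,\infty]$.*

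*(a) There is a coupling of $(\theta_n,x_n)$ and $(\hat\theta_n,\hat x_n)$ such that*
$$\mathbb E|\theta_n-\theta^*-\hat\theta_n|\le C(\beta_n+\gamma_n),\qquad \mathbb E|x_n-\mu-\hat x_n|\le C\gamma_n .$$

*(b) The root mean square errors satisfy*
$$\big|\,\|\theta_n-\theta^*\|_2-\|\hat\theta_n\|_2\big|\le C(\beta_n+\gamma_n),\qquad \big|\,\|x_n-\mu\|_2-\|\hat x_n\|_2\big|\le C\gamma_n .$$

The repellence may thus be chosen as any function of the horizon $n$. No nondegeneracy of the covariance is needed.

**Mean square error.** Define
$$R_n(\alpha)=\frac{\beta_n}{(1+\alpha)^2}+\frac{\beta_n^2}{\beta_n+(1+\alpha)\gamma_n}.$$

**Theorem 3.3.** *Assume (A1)–(A3) and $\mathbf H\neq0$. For all $n\geq1$ and $\alpha\in[0,\infty]$,*
$$cR_n(\alpha)-C\eta_n^2\le\mathbb E|\theta_n-\theta^*|^2\le C\big(R_n(\alpha)+\eta_n^2\big).\tag{3}$$
*Suppose also that $H(\theta^*,i)\ne0$ for every $i$. Then, for every sequence $(X_n)$ whatsoever,*
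$$|\theta_n-\theta^*|+|\theta_{n-1}-\theta^*|\ge c\beta_n .\tag{4}$$
*If moreover $a\ge b$, then SA-SRRW satisfies*
$$\mathbb E|\theta_n-\theta^*|^2+\mathbb E|\theta_{n-1}-\theta^*|^2\asymp\beta_n^2+\frac{\beta_n^2}{\beta_n+(1+\alpha)\gamma_n}.\tag{5}$$

Three consequences are invisible in the fixed-$\alpha$ limit.

- In case (i), the $1/\alpha^2$ term dominates $R_n$ only up to $\alpha\asymp\gamma_n/\beta_n$. Beyond that point $R_n$ decays like $1/\alpha$.
- In case (iii), repellence does help, once $\alpha\gg\beta_n/\gamma_n$.
- For $a=b=1$ and $\alpha\ge n$, the MSE is $O(n^{-2})$ on every graph. The choice $\alpha=\infty$ achieves this at all times simultaneously.

**Fixed repellence.** Put $\tilde J=J+\frac\iota2I$, $c_0=1-\frac\iota2$ and $\kappa_l=\alpha(1+\lambda_l)$.

**Corollary 3.4.** *Assume (A1) with $a>b/2$, and fix $\alpha<\infty$. Assume (A2) only in a neighborhood of $\theta^*$, and let $\tilde J$ be Hurwitz. If the event $\{\theta_n\to\theta^*\}$ has positive probability, then conditionally on it*
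$$\big(\beta_n^{-1/2}(\theta_n-\theta^*),\ \gamma_n^{-1/2}(x_n-\mu)\big)$$
*converges in law to a centered Gaussian vector. Its two blocks are independent if $a\ne b$. Their covariances are*
$$V_x=\sum_l\frac{1+\lambda_l}{1-\lambda_l}\,\frac{u_lu_l^T}{2+2\kappa_l-1_{\{a=1\}}},\qquad V_\theta^{(k)}=\sum_l\frac{1+\lambda_l}{1-\lambda_l}\int_{\mathbb R}M_l^{(k)}(\omega)\,G_l(\omega)G_l(\omega)^*\frac{d\omega}{2\pi},$$
*where $G_l(\omega)=(\mathrm i\omega I-\tilde J)^{-1}\mathbf Hu_l$ and, in cases (i), (ii) and (iii) respectively,*
$$M^{(1)}_l=\frac1{(1+\kappa_l)^2},\qquad M^{(2)}_l=\frac{\omega^2+c_0^2}{\omega^2+(c_0+\kappa_l)^2},\qquad M_l^{(3)}=1 .$$

The proof in Hu et al. (2024a) also uses local Lipschitz continuity and a second-order expansion. Corollary 3.4 therefore contains their theorem, without the stability assumption on $x_n$ and without their extra hypothesis in case (iii). For $b<1$, comparing the multipliers gives the complete Loewner ordering $V^{(1)}_\theta\preceq V^{(2)}_\theta\preceq V^{(3)}_\theta$.

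## 4 A Two-Node Example

Take $N=2$, $P_{ij}=\mu_j$, $\mu_1=p\ne1/2$, $H(\theta,i)=2(1_{\{i=1\}}-\theta)$ and $\theta_0=\theta^*=p$. Then (A2) and (A3) hold with $m=2$.

**Proposition 4.1.** *(a) If $a<b$ and $\alpha\in(0,\infty)$ is fixed, then*
$$\frac{\mathbb E[\theta_n-\theta^*]}{\gamma_n}\to\frac{\alpha(1-2p)}{2(1+\alpha)(2-a\iota)}\neq0 .$$
*If $a\le b/2$, then $(\theta_n-\theta^*)/\sqrt{\beta_n}$ has no centered Gaussian limit.*

*(b) If $\alpha=0$ and $n$ is large, then $\theta_n-\theta^*$ is at $\mathcal W_1$-distance at least $c\beta_n$ from every centered Gaussian.*

Hence the order $\beta_n+\gamma_n$ in Theorem 3.2(a) cannot be improved for any $(a,b)$. The term $\gamma_n^2$ in (3) cannot be dropped, and the range $a>b/2$ in Corollary 3.4 is sharp.

## 5 Conclusion

One Gaussian recursion describes SA-SRRW at all times and all repellence strengths, with an error of optimal order. It shows that the token alone can raise the convergence rate from $1/n$ to $1/n^2$.

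We have not tracked how the constants depend on the graph, and the proof makes them very large in $N$. Reversibility of $P$ is used throughout. In case (i), the term $\gamma_n^2$ is shown to be necessary only for fixed $\alpha$.

## Appendix A. Proof of Lemma 3.1

In all proofs $\alpha$ is finite. The case $\alpha=\infty$ follows by a limit: for fixed $n$ there are finitely many paths, their probabilities converge as $\alpha\to\infty$, and the law of $(\hat\theta_n,\hat x_n)$ is eventually constant in $\alpha$.

### A.1 A Lyapunov function

Put $\phi_n=\delta_{X_n}-\mu$, $Y_n=(x_n-\mu)/\gamma_n$ and $y_n(i)=Y_n(i)/\mu_i$. Then
$$Y_n=(1-t_n)Y_{n-1}+\phi_n,\qquad 1-t_n=\frac{(1-\gamma_n)\gamma_{n-1}}{\gamma_n}=\frac{(n+1)^a-1}{n^a}.\tag{6}$$
We have $0\le t_n<\gamma_{n-1}$, and $t_n\ge c\gamma_n$ if $a<1$. Hence $|Y_0|\le2$, $t_n|Y_{n-1}|\le2$ and $|Y_n-Y_{n-1}|\le4$.

Let $\mathcal E(f)=\sum_i\mu_if(i)(f-Pf)(i)$ be the Dirichlet form. Its use is suggested by the Gaussian invariant measures of self-repelling processes (Erschler et al., 2010; Benaïm and Gauthier, 2015). Define
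$$W_n=\tfrac12\mathcal E(y_n)+Py_n(X_n)+C_0,$$
with $C_0$ so large that $W_n\asymp1+|Y_n|^2$. By reversibility and $t_n|Y_{n-1}|\le2$,
$$\tfrac12\mathcal E(y_n)=\tfrac12(1-t_n)^2\mathcal E(y_{n-1})+(y_{n-1}-Py_{n-1})(X_n)+O(1).$$
Therefore
$$W_n\le(1-t_n)^2W_{n-1}+\Delta_n+C,\qquad \Delta_n=y_{n-1}(X_n)-Py_{n-1}(X_{n-1}).\tag{7}$$

Call $j$ a neighbor of $i$ if $P_{ij}>0$. Let $\operatorname{osc}_if$ be the oscillation of $f$ over the neighbors of $i$, and put $o_n=\operatorname{osc}_{X_n}y_n$. Since $P^2$ is irreducible, $\max_i\operatorname{osc}_i$ is a norm on $\mu$-centered functions. Let $\psi(s)=s^2/(1+s)$, a convex increasing function on $[0,\infty)$.

### A.2 The case $\alpha\le1$

The kernel reweights $P$ by a nonincreasing function of $y_{n-1}$. Chebyshev's association inequality therefore gives $\mathbb E[\Delta_n\mid\mathcal F_{n-1}]\le0$. By Hoeffding's lemma, for $\vartheta>0$,
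$$\mathbb E[e^{\vartheta\Delta_n}\mid\mathcal F_{n-1}]\le e^{\vartheta^2o_{n-1}^2/8}\le e^{C\vartheta^2W_{n-1}}.$$
Take $\vartheta_n=c_1\gamma_n$ with $c_1$ small. As $\vartheta_n(1-t_n)=\vartheta_{n-1}(1-\gamma_n)$, (7) yields
$$\mathbb E[e^{\vartheta_nW_n}\mid\mathcal F_{n-1}]\le\exp\big((1-\gamma_n/2)\vartheta_{n-1}W_{n-1}+C\gamma_n\big).\tag{8}$$
By Jensen's inequality, $L_n=\log\mathbb Ee^{\vartheta_nW_n}$ satisfies $L_n\le(1-\gamma_n/2)L_{n-1}+C\gamma_n$, so it is bounded. This proves the lemma, because $\epsilon_n\le2\gamma_n$.

### A.3 The case $\alpha\ge1$

Fix $n$ and $0<\vartheta\le\mu_*\epsilon_n/2$. For $k\le n$ we have $\vartheta\le\mu_*\alpha\gamma_k$. Thus $s\mapsto(1+\gamma_ks)^{-\alpha}e^{\vartheta s}$ is nonincreasing on the range $0<1+\gamma_ks\le1/\mu_*$. Apply Chebyshev's association inequality to this function and to $e^{-\vartheta s}$. With $i=X_k$, it gives
$$\mathbb E[e^{\vartheta\Delta_{k+1}}\mid\mathcal F_k]\le\Big(\sum_jP_{ij}e^{-\vartheta(y_k(j)-Py_k(i))}\Big)^{-1}\le e^{-c\psi(\vartheta o_k)} .$$
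For the last step, let $p_*$ be the smallest positive entry of $P$. The exponent is centered under $P_{i\cdot}$, and its maximum is at least $s=p_*\vartheta o_k$. So the sum is at least $1+p_*(e^s-1-s)$.

Together with (7), this shows that
$$\exp\Big(\vartheta W_k+\sum_{j\le k}(\Gamma_j-C\vartheta)\Big),\qquad \Gamma_j=\vartheta t_jW_{j-1}+c\psi(\vartheta o_{j-1}),\tag{9}$$
is a supermartingale for $k\le n$. The dissipation $\Gamma_j$ sees only the neighborhood of the token. The next lemma shows that it nevertheless detects a large $|Y_k|$ along every path.

**Lemma A.1.** *There are constants $T_0$ and $C_1\ge5$ such that, on every path, $T\ge T_0$ and $|Y_k|\ge C_1T$ imply $\sum_{j=k+1}^{k+T}\Gamma_j\ge cT\psi(\vartheta T)$.*

*Proof.* We have $|Y_j|\ge T$ throughout the block. If $\sum_{j=k+1}^{k+T}t_j\ge1/2$, the first part of $\Gamma_j$ contributes at least $c\vartheta T^2\ge cT\psi(\vartheta T)$, and we are done.

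Otherwise $\omega_j=\prod_{l=k+1}^j(1-t_l)^{-1}$ lies in $[1,2]$. Put $\tilde y_j=\omega_jy_j$. For $l\neq l'$, the difference $\tilde y(l)-\tilde y(l')$ rises by at least $1$ at each visit to $l$. It falls by at most $2/\mu_*$ at each visit to $l'$, and is otherwise constant.

Set $\nu_*=N^{-1}(\mu_*/16N)^N$, $\varepsilon=\nu_*^2/(64N)$ and $T_0=4/\nu_*$. Suppose that $\sum_{j=k}^{k+T-1}o_j\le\varepsilon T^2$.

Let node $i$ be occupied at least $\nu T$ times in $[k,k+T)$, where $\nu\ge\nu_*$. At least $\nu T/2$ of these times are *good*, meaning $o_j\le2\varepsilon T/\nu$. Between the first and last good times, some neighbor $l$ of $i$ receives at least $(\nu T/2-1)/N\ge\nu T/(4N)$ visits. For any other neighbor $l'$, the difference $\tilde y(l)-\tilde y(l')$ changes by at most $8\varepsilon T/\nu\le\nu T/(8N)$ over this period. Hence every neighbor of $i$ receives at least $\mu_*\nu T/(16N)$ visits.

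Some node has $\nu=1/N$. By connectivity, every node is occupied at least $\nu_*T$ times, so every node $i$ has a time $j$ in the block with $\operatorname{osc}_iy_j\le T$. The increments of $y$ are bounded, so $\max_i\operatorname{osc}_iy_k\le CT$. This contradicts $|Y_k|\ge C_1T$ if $C_1$ is large.

Thus $\sum_jo_j>\varepsilon T^2$, and convexity of $\psi$ finishes the proof. ∎

Take $T=\lceil M/\sqrt\vartheta\rceil$ with $M$ a large constant. Then $\psi(\vartheta T)\ge M\vartheta/2$ and $\vartheta T\le M+1$. On $\{|Y_k|\ge C_1T\}$ use (9) with Lemma A.1. On the complement use (9) with $e^{\vartheta W_k}\le C$. For $k+T\le n$ we obtain
$$\mathbb E[e^{\vartheta W_{k+T}}\mid\mathcal F_k]\le e^{-\vartheta T}e^{\vartheta W_k}+C\vartheta T .$$
For $k<T$ we have $\vartheta W_k\le C\vartheta T^2\le C$. Iterating gives $\mathbb Ee^{\vartheta W_k}\le C$ for all $k\le n$. The choice $\vartheta=\mu_*\epsilon_n/2$ completes the proof of Lemma 3.1. ∎

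Equivalently, $\|Y_n\|_p\le C\sqrt{p/\epsilon_n}$ for all $p\ge1$. We also need a time-integrated bound.

**Lemma A.2.** *Fix $\varkappa\in(0,1)$. For $\varkappa n\le k\le n$ and $\gamma_n\le\sigma\le\epsilon_n$,*
$$\mathbb E\exp\Big(c\sum_{j=k}^n\psi(\sigma|Y_j|)\Big)\le Ce^{C\sigma(n-k)} .$$

*Proof.* For $\alpha\le1$, (8) gives $\mathbb E\exp(\frac12\sum_{j=k}^n\gamma_{j+1}\vartheta_jW_j)\le Ce^{C\gamma_n(n-k)}$. This suffices, since $\sigma\le2\gamma_n$ and $\psi(s)\le s^2$.

For $\alpha\ge1$, take $\vartheta=\mu_*\sigma/2$ and cut $[k,n]$ into blocks from left to right. The block starting at $j$ has length $T=\lfloor|Y_j|/C_1\rfloor$ if this is at least $T_0$, and length one otherwise. Each block contributes to $\sum_j\psi(\vartheta|Y_j|)$ as follows:

- a block of the second kind contributes $O(\vartheta)$;
- a block of the first kind with $j+T\le n$ contributes at most $C\sum_{l=j+1}^{j+T}\Gamma_l$, by Lemma A.1;
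- a last block of the first kind with $j+T>n$ has $|Y_n|\ge T$, and contributes at most $C\vartheta T^2\le C\vartheta W_n$.

So the sum is at most $C(\vartheta W_n+\sum_{j=k+1}^n\Gamma_j+\vartheta(n-k+1))$. Now use (9) and $\mathbb Ee^{\vartheta W_k}\le C$. ∎

## Appendix B. Linearization of the Token

We use the Poisson equation decomposition (Benveniste et al., 1990), for the base chain only. Let $p_k$ be the law of $X_k$ given $\mathcal F_{k-1}$, and let $Z=(I-P^T)^{-1}$ on $\mathsf T$. Put
$$\xi_k=Z(\delta_{X_k}-p_k),\qquad r_k=Z(p_k-P^T\delta_{X_{k-1}}),\qquad q_k=ZP^T\phi_k .$$
These vectors are bounded, $\xi_k$ is a martingale difference, and
$$\phi_k=\xi_k+r_k-(q_k-q_{k-1}).\tag{10}$$

Let $z=\gamma_{k-1}y_{k-1}$ and $i=X_{k-1}$. When $\max|z|\le1/2$, the vector $p_k$ is a function of $\alpha\log(1+z)$ with bounded first and second derivatives. Hence, on every path,
$$|r_k|\le C\min\{1,(1+\alpha)\gamma_k|Y_{k-1}|\},\tag{11}$$
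$$p_k(j)-P_{ij}=-\alpha P_{ij}\big(z(j)-Pz(i)\big)+O\big(\alpha(1+\alpha)|z|^2+1_{\{\max|z|>1/2\}}\big).$$

Define linear maps on $\mathsf T$ by $A(i)Y=Z\,[P_{ij}(y(j)-Py(i))]_j$, where $y=Y/\mu$. Reversibility gives $\sum_i\mu_iA(i)=Z(I-(P^T)^2)=A$. Put
$$\rho_k=\min\{1,\alpha\gamma_k\},\qquad s_k=\alpha_k\gamma_{k-1}\asymp\rho_k,\qquad d_k=\sqrt{\rho_k}+\gamma_k .$$
Lemma 3.1 now yields
$$\|r_k\|_p\le C\sqrt{p\epsilon_k},\qquad \|r_k+s_kA(X_{k-1})Y_{k-1}\|_p\le C_p(\rho_k+\gamma_k^2),\qquad \|r_k\|_1\le Cd_k .\tag{12}$$
The first bound follows from (11), and the third from the second. If $\alpha_k=\alpha$, the second follows from the expansion and $\mathbb P(\max|z|>1/2)\le Ce^{-c/\gamma_k}$. If $\alpha_k<\alpha$, it holds because $\epsilon_k\ge\rho_k\ge c$ and both terms are bounded in $L^p$.

**Lemma B.1.** *Let $F_k$ be $\mathcal F_{k-1}$-measurable matrices, with $F_0=0$ and only finitely many nonzero. For $p\ge2$, the norm $\|\sum_kF_k\phi_k\|_p$ is at most $C\sqrt p$ times each of*
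$$\sum_{k\ge0}\epsilon_k^{-1/2}\big(\|F_{k+1}-F_k\|_{2p}+\gamma_k\|F_{k+1}\|_{2p}\big),\tag{13}$$
$$\Big(\sum_k\|F_k\|_{2p}^2\Big)^{1/2}+\sum_k\sqrt{\epsilon_k}\,\|F_k\|_{2p}+\sum_{k\ge0}\|F_{k+1}-F_k\|_{2p}.\tag{14}$$

*Proof.* By (6), the sum equals $\sum_{k\ge0}(F_k-(1-t_{k+1})F_{k+1})Y_k$. Lemma 3.1 then gives (13).

For (14), use (10) and (12), and sum the $q$ terms by parts. Bound the martingale part coordinatewise by the inequality $\|\sum M_k\|_p^2\le(p-1)\sum\|M_k\|_p^2$, valid for real martingale differences and $p\ge2$ (Rio, 2009). ∎

On $\mathsf T$, let
$$\Psi_{k,n}=\prod_{j=k+1}^n\big((1-t_j)I-s_jA\big).$$
Each factor is diagonal in the basis $(u_l)$, with eigenvalues in $[0,1]$ because $2s_j\le1-t_j$. Let $\pi_{k,n}$ be the largest eigenvalue of $\Psi_{k,n}$, so that $|\Psi_{k,n}|\le C\pi_{k,n}$. Telescoping gives $\sum_{k\le n}(t_k+s_k)\pi_{k,n}\le C$. We have $t_k\ge c\gamma_k$ if $a<1$, and $\sum\gamma_k^2<\infty$ if $a=1$. Therefore
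$$\sum_{k\le n}(\rho_k+\gamma_k^2)\pi_{k,n}\le C,\qquad \sum_{k\le n}|\Psi_{k,n}-\Psi_{k-1,n}|\le C .\tag{15}$$

**Lemma B.2.** *For every $p\geq2$, $\|Y_n-\sum_{k=1}^n\Psi_{k,n}\xi_k\|_p\le C_p$.*

*Proof.* By (6) and (10), the difference equals
$$\Psi_{0,n}Y_0+\sum_k\Psi_{k,n}\big(r_k+s_kAY_{k-1}-q_k+q_{k-1}\big).$$
By (12) and (15), it remains to bound $\sum_ks_k\Psi_{k,n}(A(X_{k-1})-A)Y_{k-1}$.

Write $(A(X_{k-1})-A)Y=\mathcal A(Y)\phi_{k-1}$, where $\mathcal A$ is linear. Dropping the term $k=1$ and replacing $Y_{k-1}$ by $Y_{k-2}$ costs $O(1)$. What remains is $\sum_{k=1}^{n-1}F_k\phi_k$ with $F_k=s_{k+1}\Psi_{k+1,n}\mathcal A(Y_{k-1})$.

We have $s_{k+1}=s_k(1+O(1/k))$ and $1/k+t_k+s_k\le C\epsilon_k$. Hence
$$\|F_k\|_{2p}\le C_p\rho_k\epsilon_k^{-1/2}\pi_{k+1,n},\qquad \|F_k-F_{k-1}\|_{2p}\le C_p\rho_k\pi_{k+1,n}\quad(2\le k<n).$$
Since $\rho_k\le\epsilon_k\le1$, all terms of (14) are bounded, by (15). ∎

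## Appendix C. Gaussian Approximation of Weighted Sums

**Lemma C.1.** *Let $w_1,\dots,w_n:\mathsf T\to\mathbb R^{D'}$ be deterministic linear maps, and put $w_0=0$. Suppose that $\sum_k|w_k-w_{k-1}|\le C$ and $\sum_kd_k^2|w_k|^2\le C$. Then $S=\sum w_k\xi_k$ and $G=\sum w_kg_k$ satisfy*
$$\mathcal W_1(S,G)\le C',\qquad \big|\|S\|_2-\|G\|_2\big|\le C'.$$

*Proof.* We use Lindeberg's method with a third-order correction, which avoids the usual logarithm. Choose coordinates on $\mathsf T$ in which $U=I$, and rescale so that both hypotheses hold with $C=1$. Then $|w_k|\le1$.

*Step 1: two deterministic sums.* Put
$$\Sigma_k=I+\sum_{j>k}w_jw_j^T,\qquad |v|_k=|\Sigma_k^{-1/2}v|,\qquad \ell_k=|w_k|_k\le1,\qquad m_k=|\Sigma_k^{-1/4}w_k|^2 .$$
We claim that
$$\sum_k\ell_k^3\le C,\qquad \sum_kd_km_k\le C .\tag{16}$$

The first bound is an elliptical potential argument (compare Abbasi-Yadkori et al., 2011). Given a set of $M$ indices, define $\Sigma_k'\preceq\Sigma_k$ using only those indices. For $k$ in the set, $\det\Sigma'_{k-1}\ge(1+\ell_k^2)\det\Sigma'_k$. Also $\det\Sigma_0'\le(1+M)^{D'}$. So the $M$-th largest of the numbers $\ell_k^2$ is at most $2D'\log(1+M)/M$, whose $3/2$-th power is summable in $M$.

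For the second bound, let $Q_k=d_n^2I+\sum_{j\ge k}d_j^2w_jw_j^T$. As $d_k$ is nonincreasing, $Q_k\preceq2d_k^2\Sigma_k$. Operator monotonicity of the square root and concavity of $\operatorname{tr}Q^{1/2}$ give
$$d_km_k\le\sqrt2\operatorname{tr}\big(Q_k^{-1/2}(Q_k-Q_{k+1})\big)\le2\sqrt2\big(\operatorname{tr}Q_k^{1/2}-\operatorname{tr}Q_{k+1}^{1/2}\big).$$
This telescopes, and $\operatorname{tr}Q_1\le C$.

*Step 2: correctors.* Let $\xi=Z(\delta_j-P^T\delta_i)$, and let $\mathbb E_i$ denote expectation over $j\sim P_{i\cdot}$. Then
$$\sum_i\mu_i\mathbb E_i\xi\xi^T=Z\big(\operatorname{diag}\mu-P^T(\operatorname{diag}\mu)P\big)Z^T=U .$$
Solving two Poisson equations, we obtain tensors $\mathsf B_2(i)$ and $\mathsf B_3(i)$, and a constant third-order tensor $\mathsf K$, such that
$$\mathbb E_i\big[\tfrac12\xi^{\otimes2}+\mathsf B_2(j)\big]=\tfrac12I+\mathsf B_2(i),\qquad \mathbb E_i\big[\tfrac16\xi^{\otimes3}+\xi\otimes\mathsf B_2(j)+\mathsf B_3(j)\big]=\mathsf K+\mathsf B_3(i).\tag{17}$$
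With $\xi_k$, $X_k$, $X_{k-1}$ in place of $\xi$, $j$, $i$, these identities hold conditionally on $\mathcal F_{k-1}$ up to $O(|r_k|)$.

*Step 3: test functions.* For a tensor $\mathsf B$ of order $r$, write $\partial_k^{\mathsf B}=\langle\nabla^r,w_k^{\otimes r}\mathsf B\rangle$. Let $f$ be 1-Lipschitz, and define
$$f_k=f*N(0,\Sigma_k),\qquad \bar f_k=f_k+\sum_{j>k}\partial_j^{\mathsf K}f_k .$$
Gaussian integration by parts gives, for $r\ge1$,
$$|\nabla^rf_k[v_1,\dots,v_r]|\le C_r|v_1|\prod_{i\ge2}|v_i|_k .\tag{18}$$
Since $\sum_{j>k}|w_j|_k^2\le D'$, it follows that for $r\ge0$,
$$|\nabla^r(\bar f_k-f_k)[v_1,\dots,v_r]|\le C_r\prod_{i\le r}|v_i|_k .$$
In particular $\bar f_k$ also satisfies (18). So does $f_{k-1}$, because $\Sigma_{k-1}\succeq\Sigma_k$.

Derivatives of these functions of order at least four in the directions of $w_k$ are thus $O(\ell_k^3)$. Those of order two or three are $O(m_k)$. Indeed, in an eigenbasis of $\Sigma_k$ with eigenvalues $\sigma_i^2$, (18) bounds the $(i,j)$ entry of the Hessian by $C/\max(\sigma_i,\sigma_j)\le C(\sigma_i\sigma_j)^{-1/2}$, and a third derivative adds a factor $\ell_k\le1$.

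By definition, $\bar f_{k-1}=\bar f_k*N(0,w_kw_k^T)+\partial_k^{\mathsf K}f_{k-1}$. Expanding this identity gives
$$\bar f_{k-1}=\bar f_k+\tfrac12\partial_k^I\bar f_k+\partial_k^{\mathsf K}\bar f_k+O(\ell_k^3).\tag{19}$$
The same identity shows that $\partial_k^{\mathsf B}(\bar f_{k-1}-\bar f_k)=O(\ell_k^3)$ for bounded $\mathsf B$ of order two or three.

*Step 4: telescoping.* Let $S_k=\sum_{j\le k}w_j\xi_j$ and
$$\Theta_k=\big(\bar f_k+\partial_k^{\mathsf B_2(X_k)}\bar f_k+\partial_k^{\mathsf B_3(X_k)}\bar f_k\big)(S_k).$$
Expand around $S_{k-1}$ through third derivatives and use (17). With $i=X_{k-1}$,
$$\mathbb E[\Theta_k\mid\mathcal F_{k-1}]=\big(\bar f_k+\partial_k^{I/2+\mathsf B_2(i)}\bar f_k+\partial_k^{\mathsf K+\mathsf B_3(i)}\bar f_k\big)(S_{k-1})+O(\ell_k^3+|r_k|m_k).$$
By (18) and (19), the main term equals $\Theta_{k-1}+O(\ell_k^3+|w_k-w_{k-1}|)$. Summing, and using (12) and (16), we get $|\mathbb E\Theta_n-\Theta_0|\le C$. Finally, $\Theta_n=f(S)+O(1)$ and $\Theta_0=\mathbb Ef(G)+O(1)$. Kantorovich duality gives the first claim.

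For the second claim, (17) gives
$$\mathbb E\xi_k^{\otimes2}=I+2\mathbb E[\mathsf B_2(X_{k-1})-\mathsf B_2(X_k)]+O(d_k).$$
Summation by parts and Cauchy–Schwarz yield
$$\big|\|S\|_2^2-\|G\|_2^2\big|\le C\Big(1+\sum_kd_k|w_k|^2\Big)\le C(1+\|G\|_2),$$
which implies the claim. ∎

## Appendix D. Proof of Theorem 3.2

Change coordinates so that the inner product in (A3) is Euclidean, and write $e_k=\theta_k-\theta^*$. For use in Appendix F, we allow any $m>1/2$ when $b=1$.

- If (A3) holds, put $\bar\eta_n=\eta_n$ and fix $m'\in(\iota,m)$.
- If $b=1$ and $1/2<m\le1$, fix $1/2<\nu<m'<m$ and put $\bar\eta_n=\eta_n+(n+1)^{-\nu}$.

Let $\Pi_{k,n}=\exp(-m'\sum_{j=k+1}^n\beta_j)$. We use the following elementary estimate repeatedly. For $r>0$ and $s\ge0$, with $s<rm'$ if $b=1$,
$$\max_{k\le n}\Pi_{k,n}^r(k+1)^{-s}+\sum_{k\le n}\beta_k\Pi^r_{k,n}(k+1)^{-s}\le C(n+1)^{-s}.\tag{20}$$

Let $\mathcal I_1=\{k\geq1:\epsilon_k\ge\beta_k\}$, and let $\mathcal I_2$ be its complement. Both are intervals, since $\gamma_k/\beta_k$ is monotone. On $\mathcal I_1$ we have $\eta_k\le2\epsilon_k$, and on $\mathcal I_2$ we have $\eta_k\le2\beta_k$.

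### D.1 A moving average of the noise

Choose $L$ with $|\mathbf H(\theta^*+e)|\le L(1+|e|)$, and put $\Lambda=\max\{2,4L\}$. For a large constant $k_0$, let
$$B_{k_0}=0,\qquad B_k=(1-\Lambda\beta_k)B_{k-1}+\beta_k\phi_k\quad(k>k_0).$$
Then $|B_k|\le2/\Lambda$. Write $B_n=\sum_kF_k\phi_k$ with deterministic weights. Applying (13) on $\mathcal I_1$ and (14) on $\mathcal I_2$ gives
$$\|B_n\|_p\le C\sqrt{p\,\eta_n}.\tag{21}$$

We claim that for all $C_0,\delta>0$ there is $C$ such that, for $k_0\le k\le n$,
$$\mathbb E\exp\Big(C_0\sum_{j=k}^n\beta_j|B_j|\Big)\le C\exp\Big(\delta\sum_{j=k}^n\beta_j\Big).\tag{22}$$
If $b=1$, this follows from (21), since $\sum_j\beta_j\sqrt{\eta_j}<\infty$.

Let $b<1$. We may assume that $n$ is large. As $B_j$ is bounded, the terms with $j<\varkappa n$ are absorbed into the right side when $\varkappa$ is small. So assume $k\ge\varkappa n$, and put $\sigma=\min\{\epsilon_n,\eta_n\}$. Define $\bar\xi_k=0$ and $\bar\xi_j=(1-\Lambda\beta_j)\bar\xi_{j-1}+\beta_j\xi_j$ for $j>k$. Set
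$$B_j'=B_j-\beta_jY_j\ \text{ if }n\in\mathcal I_1,\qquad B'_j=B_j-\bar\xi_j+\beta_jq_j\ \text{ if }n\in\mathcal I_2 .$$
By (6) in the first case, and by (10) and (11) in the second,
$$B'_j=(1-\Lambda\beta_j)B'_{j-1}+O\big(\beta_n(\sigma|Y_{j-1}|+\beta_n)\big).$$
Summing over $j$ gives
$$\sum_{j=k}^n\beta_j|B_j|\le C\big(1+\sqrt{\epsilon_k}|Y_k|\big)+C\beta_n\sum_{j=k}^n\big(\sigma|Y_j|+|\bar\xi_j|+\beta_n\big).$$
By Hölder's inequality we may treat the three random terms separately, each with an arbitrary constant $C_0$.

- The term $\sqrt{\epsilon_k}|Y_k|$ has bounded exponential moments, by Lemma 3.1.
- Put $\tau=\beta_n/\sqrt{\eta_n}$. For large $n$ and all $s\geq0$, we have $C_0\beta_ns\le\tau\psi(s)+C\beta_n\sqrt{\eta_n}$. Since $\tau\to0$ and $\tau\sigma\le\beta_n\sqrt{\eta_n}$, Lemma A.2 and Jensen's inequality bound the exponential moment of the second term by $C\exp(C\beta_n\sqrt{\eta_n}(n-k))$.
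- Cut $(k,n]$ into blocks of length $\lceil1/\beta_n\rceil$. Let $S_l^*$ be the largest norm of a partial sum of the $\xi_j$ in block $l$. The weights defining $\bar\xi_j$ decay geometrically from block to block, so summation by parts gives $\sum_j|\bar\xi_j|\le C\sum_lS_l^*$. By the maximal Azuma–Hoeffding inequality, $e^{C_0\beta_nS_l^*}$ has conditional expectation at most $e^{C\sqrt{\beta_n}}$ given the earlier blocks. The third term therefore contributes at most $C\exp(C\beta_n^{3/2}(n-k))$.

This proves (22).

### D.2 Moments of the iterate

Put $\tilde e_k=e_k-\mathbf H(\theta_k)B_k$. By the choice of $\Lambda$, $1+|e_k|\le2(1+|\tilde e_k|)$. From (1),
$$\tilde e_k-\tilde e_{k-1}=\beta_kh(\theta_{k-1})+\Lambda\beta_k\mathbf H(\theta_{k-1})B_{k-1}-\big(\mathbf H(\theta_k)-\mathbf H(\theta_{k-1})\big)B_k .$$
Fix $m''\in(m',m)$, and let $\zeta_k=|B_{k-1}|+|B_k|$. For $k>k_0$, the Lipschitz and monotonicity assumptions give
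$$|\tilde e_k|\le(1-m''\beta_k+C\beta_k\zeta_k)|\tilde e_{k-1}|+C\beta_k\zeta_k .$$
By (22), the product of the multiplicative factors over $(k,n]$ has $L^{2p}$ norm at most $C_p\Pi_{k,n}$. Unrolling the recursion and using (20) and (21), we conclude that for every $p$,
$$\|e_n\|_p\le C_p\sqrt{\eta_n}.\tag{23}$$

### D.3 Linearization of the iterate

Let $T_k=\beta_k\prod_{j=k+1}^n(I+\beta_jJ)$ for $1\le k\le n$. Since $\langle e,Je\rangle\le-m|e|^2$,
$$|T_k|\le C\beta_k\Pi_{k,n},\qquad |T_{k+1}-T_k|\le C\beta_k^2\Pi_{k,n}\quad(1\le k<n).$$
By (A2), (20) and (23),
$$e_n=\sum_kT_k\mathbf H\phi_k+\sum_kT_k\big(\mathbf H(\theta_{k-1})-\mathbf H\big)\phi_k+O_{L^2}(\bar\eta_n).$$
We show that the second sum is also $O_{L^2}(\bar\eta_n)$. Neither bound of Lemma B.1 suffices alone, so we split the integrand.

Put $\bar e_k=e_k-\beta_k\mathbf HY_k$. By (6),
$$\bar e_k-\bar e_{k-1}=\beta_kh(\theta_{k-1})+\beta_k(\mathbf H(\theta_{k-1})-\mathbf H)\phi_k+O(\beta_k\gamma_k|Y_{k-1}|),$$
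so $\|\bar e_k-\bar e_{k-1}\|_4\le C\beta_k\sqrt{\eta_k}$. Write $\mathbf H(\theta_{k-1})-\mathbf H=E_k+E'_k$, where $E'_k=\mathbf H(\theta^*+\bar e_{k-1})-\mathbf H$ on $\mathcal I_1$ and $E'_k=0$ on $\mathcal I_2$. Within each of the two intervals, Lemma 3.1 and (23) give
$$\|E'_k\|_4\le C\sqrt{\eta_k},\qquad \|E'_{k+1}-E'_k\|_4\le C\beta_k\sqrt{\eta_k},$$
$$\|E_k\|_4\le C\min\{\sqrt{\beta_k},\,\beta_k/\sqrt{\epsilon_k}\},\qquad \|E_{k+1}-E_k\|_4\le C\beta_k .$$

Apply (13) to $T_kE'_k$ on $\mathcal I_1$. The interior terms are at most $C\epsilon_k^{-1/2}\eta_k^{3/2}\beta_k\Pi_{k,n}\le C\eta_k\beta_k\Pi_{k,n}$. The two end terms are at most $C\beta_k\Pi_{k,n}$.

Apply (14) to $T_kE_k$ on each interval. The result is at most a constant times
$$\Big(\sum_k\beta_k^3\Pi_{k,n}^2\Big)^{1/2}+\sum_k\beta_k^2\Pi_{k,n}+\max_k\beta_k\Pi_{k,n}.$$
By (20), both contributions are $O(\bar\eta_n)$.

Finally, set $T_0=T_{n+1}=0$ and $\Xi_k=(T_k-(1-t_{k+1})T_{k+1})\mathbf H$. By (6) and (20),
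$$\Big\|e_n-\sum_{k=0}^n\Xi_kY_k\Big\|_2\le C\bar\eta_n,\qquad \sum_{k=0}^n|\Xi_k|\le C\bar\eta_n .\tag{24}$$

### D.4 Completion of the proof

In (2), the process $\hat Y_k=\hat x_k/\gamma_k$ satisfies
$$\hat Y_k=(1-t_k)\hat Y_{k-1}+v_k,\qquad v_k=g_k-s_kA\hat Y_{k-1}.$$
Hence $\hat Y_k=\sum_{j\le k}\Psi_{j,k}g_j$ and $\hat\theta_n=\sum_kT_k\mathbf Hv_k=\sum_k\Xi_k\hat Y_k$. Define
$$w_j=\Big(\bar\eta_n^{-1}\sum_{k=j}^n\Xi_k\Psi_{j,k},\ \ \Psi_{j,n}\Big).$$
By (24) and Lemma B.2,
$$(e_n/\bar\eta_n,\,Y_n)=\sum_jw_j\xi_j+O_{L^2}(1),\qquad (\hat\theta_n/\bar\eta_n,\,\hat Y_n)=\sum_jw_jg_j .$$
For each $k$, (15) shows that the sequence $j\mapsto\Psi_{j,k}1_{\{j\le k\}}$ satisfies both hypotheses of Lemma C.1. By (24) and the triangle inequality, so does $(w_j)$. Lemma C.1 gives part (a). Applied to each block separately, it gives part (b). ∎

## Appendix E. Proof of Theorem 3.3

By Theorem 3.2(b), it suffices for (3) to prove
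$$cR_n\le\mathbb E|\hat\theta_n|^2\le C(R_n+\eta_n^2),$$
with the lower bound needed only for large $n$.

The components of $g_k$ along the $u_l$ are independent, so we treat one mode at a time. Put $\mathsf h=\mathbf Hu_l$, $F_k=T_k\mathsf h$, $s'_k=(1+\lambda_l)s_k$ and $\chi_k=1-t_k-s_k'$. The mode contributes a constant multiple of $S=\sum_{k=1}^n|w_k|^2$, where now
$$w_k=F_k-M_k,\qquad M_n=0,\qquad M_{k-1}=s'_kF_k+\chi_kM_k .\tag{25}$$

**Upper bound.** By convexity, $|M_{k-1}|^2\le s_k'|F_k|^2+(1-s_k')|M_k|^2$. Summing gives $\sum s'_k|M_k|^2\le\sum s'_k|F_k|^2$. Since $c\rho_n\le s_k'\le C\rho_n\gamma_k/\gamma_n$, (20) yields $S\le C\beta_n$. (If $\alpha=0$, then $M_k=0$.) This suffices when $\alpha\le1$ or $\epsilon_n\le\beta_n$, because then $R_n\ge\beta_n/4$.

Otherwise $1-\chi_k\ge c\epsilon_k$. From (25), $w_{k-1}=\chi_kw_k+\Xi_{k-1}u_l$, so
$$|w_{k-1}|^2\le\chi_k|w_k|^2+\frac{|\Xi_{k-1}u_l|^2}{1-\chi_k}.$$
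Summing, and using $|\Xi_k|\le C\beta_k\eta_k\Pi_{k,n}$ for $1\le k<n$, we get
$$\epsilon_nS\le C\beta_n^2+C\sum_k\beta_k\Pi_{k,n}^2\,\frac{\beta_k\eta_k^2}{\epsilon_k}\le C\Big(\beta_n^2+\frac{\beta_n\gamma_n^2}{\epsilon_n}\Big).$$
For $b<1$, the last step uses (20) and $\epsilon_k\ge\epsilon_n\ge\beta_n$. For $b=1$, it uses (20) with $m'>1$ and
$$\eta_k^2/\epsilon_k\le C\big(\gamma_k/(1+\alpha)+(k+1)^{-\min(2a,1)}\big).$$
Hence $S\le C(\beta_n^2/\epsilon_n+\beta_n\gamma_n^2/\epsilon_n^2)\le C(R_n+\eta_n^2)$.

**Lower bound.** Since $\mathbf H\mu=0$ and $\mathbf H\ne0$, some mode has $\mathsf h\neq0$. Consider the window $n-k\le c_1/\beta_n$ with $c_1$ small. On it,
$$|F_k-\beta_n\mathsf h|\le\beta_n|\mathsf h|/4,\qquad |M_k|\le C\beta_n\min\{1,\epsilon_n(n-k)\}.$$
Thus $|w_k|\ge c\beta_n$ for $n-k\le c/(\beta_n+\epsilon_n)$, which gives $S\ge c\beta_n^2/(\beta_n+\epsilon_n)$. If $a\ge b$, this is at least $cR_n$, because the second term of $R_n$ dominates the first.

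If $a<b$, then $t_k\ge c\gamma_k$. By (25), $M_{k-1}-M_k=(s_k'+t_k)w_k-t_kF_k$. Summing over the window gives
$$C\epsilon_n\sum|w_k|\ge c\gamma_n-C\beta_n .$$
For large $n$, Cauchy–Schwarz then yields $S\ge c\beta_n\gamma_n^2/\epsilon_n^2\ge c\beta_n/(1+\alpha)^2$. This proves (3).

For (4), the update rule gives
$$|e_n|+|e_{n-1}|\ge\beta_n|H(\theta_{n-1},X_n)|\ge\beta_n\big(\min_i|H(\theta^*,i)|-C|e_{n-1}|\big).$$
Combining (3) and (4) gives (5). ∎

## Appendix F. Proofs of Corollary 3.4 and Proposition 4.1

Here $\alpha$ is fixed. We use a standard fact. If $\sigma_k\downarrow0$, $\sum\sigma_k=\infty$ and $Q$ is Hurwitz, then
$$z_k=z_{k-1}+\sigma_k\big((Q+o(1))z_{k-1}+f+o(1)\big)\quad\Longrightarrow\quad z_k\to-Q^{-1}f .\tag{26}$$

### F.1 Proof of Corollary 3.4

**Limit of the Gaussian process.** Consider one mode of (2), with scalar innovations of variance one. Put $\kappa=\kappa_l$ and $\mathsf h=\mathbf Hu_l$. For large $k$,
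$$\hat x_k=(1-\gamma_k(1+\kappa))\hat x_{k-1}+\gamma_kg_k,\qquad \hat\theta_k=(I+\beta_kJ)\hat\theta_{k-1}+\beta_k\mathsf h(g_k-\kappa\hat x_{k-1}).$$
By (26), $\mathbb E\hat x_k^2/\gamma_k\to v=1/(2+2\kappa-1_{\{a=1\}})$. The cross moment $z_k=\mathbb E\hat\theta_k\hat x_k$ satisfies
$$z_k=(1-\gamma_k(1+\kappa))(I+\beta_kJ)z_{k-1}+\beta_k\gamma_k(1-\kappa v+o(1))\mathsf h .$$
In case (i), $z_k/\beta_k\to\bar z=(2+\kappa)\mathsf h/(2(1+\kappa)^2)$. In case (iii), $z_k=O(\gamma_k)$, so $z_k/\beta_k\to\bar z=0$.

In both cases $z_k=o(\sqrt{\beta_k\gamma_k})$. Moreover, $\mathbb E\hat\theta_k\hat\theta_k^T/\beta_k$ converges to the solution $V$ of
$$\tilde JV+V\tilde J^T+\mathsf h\mathsf h^T-\kappa(\mathsf h\bar z^T+\bar z\mathsf h^T)=0 .$$
The forcing term is $\mathsf h\mathsf h^T/(1+\kappa)^2$ in case (i) and $\mathsf h\mathsf h^T$ in case (iii).

In case (ii), the normalized joint covariance converges to the solution of $QV+VQ^T+ff^T=0$, where
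$$Q=\begin{pmatrix}\tilde J&-\kappa\mathsf h\\0&-(c_0+\kappa)\end{pmatrix},\qquad f=\begin{pmatrix}\mathsf h\\1\end{pmatrix}.$$
By Parseval's identity, such an equation has the solution $\int\hat f\hat f^*\,d\omega/2\pi$ with $\hat f=(\mathrm i\omega I-Q)^{-1}f$. Here the first block of $\hat f$ is $G_l(\omega)(\mathrm i\omega+c_0)/(\mathrm i\omega+c_0+\kappa)$. This gives the stated formulas.

**Localization.** Choose an inner product in which $\langle e,Je\rangle\le-m_0|e|^2$ with $m_0>\iota/2$. Let $\operatorname{pr}$ be the projection onto a small ball around $0$, and set
$$H'(\theta^*+e,i)=H(\theta^*+\operatorname{pr}e,i)+J(e-\operatorname{pr}e).$$
This field satisfies (A2) and the inequality in (A3) with some $m>\iota/2$. It has the same $J$ and $\mathbf H$.

Run the iteration with $H'$ from time $k$, starting at $\theta_k$ and using the same token. Since $\theta_k$ takes finitely many values, Appendix D applies, and (24) holds for this iteration. It coincides with $(\theta_n)$ on the event that $e_j$ lies in the ball for all $j\ge k$. As $k\to\infty$, these events cover $\{\theta_n\to\theta^*\}$. Because $a>b/2$, we have $\bar\eta_n=o(\sqrt{\beta_n})$. So on $\{\theta_n\to\theta^*\}$,
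$$\beta_n^{-1/2}\Big(e_n-\sum_j\Xi_jY_j\Big)\to0\quad\text{in probability}.$$

It remains to justify the conditioning. Let $\Omega\in\mathcal F_k$ have positive probability. Setting $w_j=0$ for $j\le k$ changes the sums in Section D.4 by $O_{L^2}(1)$. After this change, the proof of Lemma C.1 applies under $\mathbb P(\cdot\mid\Omega)$, since later transition laws are unchanged and $\mathbb E[|r_j|\mid\Omega]\le Cd_j/\mathbb P(\Omega)$.

Hence $(\beta_n^{-1/2}\sum_j\Xi_jY_j,\ \gamma_n^{1/2}Y_n)$ has the same Gaussian limit under every such conditioning. Approximating $\{\theta_n\to\theta^*\}$ by events in $\bigcup_k\mathcal F_k$ completes the proof. ∎

### F.2 Proof of Proposition 4.1

(a) Put $z_n=x_n(1)-p$ and $v=p(1-p)$. The probability $\pi=\mathbb P(X_{n+1}=1\mid\mathcal F_n)$ satisfies
$$\operatorname{logit}\pi-\operatorname{logit}p=-\alpha\big(\operatorname{logit}x_n(1)-\operatorname{logit}p\big).$$
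Therefore
$$\pi-p=-\alpha z_n+\frac{\alpha(1+\alpha)(1-2p)}{2v}z_n^2+O(|z_n|^3).$$
Theorem 3.2(b) and Section F.1 give $\mathbb Ez_n^2/\gamma_n\to v/(2+2\alpha)$. Lemma 3.1 gives $\mathbb E|z_n|^3=O(\gamma_n^{3/2})$. Thus
$$\mathbb Ez_n=(1-(1+\alpha)\gamma_n)\mathbb Ez_{n-1}+\gamma_n^2\big(\alpha(1-2p)/4+o(1)\big).$$
By (26), $\mathbb Ez_n/\gamma_n\to\mathfrak b=\alpha(1-2p)/(4+4\alpha)$. It follows that $(\mathbb E\pi-p)/\gamma_n\to\mathfrak b$ as well. Hence
$$\mathbb Ee_n=(1-2\beta_n)\mathbb Ee_{n-1}+2\beta_n\gamma_n(\mathfrak b+o(1)),$$
and (26) gives the stated limit.

If $a\le b/2$, then $e_n/\gamma_n$ is bounded in $L^2$ by (3), and $\sqrt{\beta_n}/\gamma_n$ tends to $0$ or $1$. A centered Gaussian limit for $e_n/\sqrt{\beta_n}$ would then force $\mathbb Ee_n/\gamma_n\to0$, a contradiction.

(b) We use a third-cumulant argument, as in known lower bounds for SA (Haque et al., 2026). For $\alpha=0$ the $X_k$ are i.i.d., and
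$$e_n=\sum_kw_k(1_{\{X_k=1\}}-p),\qquad w_k=2\beta_k\prod_{j=k+1}^n(1-2\beta_j)=O(\beta_n).$$
By (26), $\beta_n^{1-r}\sum_kw_k^r$ has a positive limit for $r=2,3,4$. The third cumulant of $1_{\{X_k=1\}}$ is $v(1-2p)\neq0$. Hence
$$\log\mathbb E\exp(\mathrm ie_n/\sqrt{\beta_n})=-c_2+o(1)+\mathrm i\big(c_3+o(1)\big)\sqrt{\beta_n},$$
where the $o(1)$ terms are real and $c_3\ne0$. So $|\mathbb E\sin(e_n/\sqrt{\beta_n})|\ge c\sqrt{\beta_n}$ for large $n$.

The function $t\mapsto\sqrt{\beta_n}\sin(t/\sqrt{\beta_n})$ is 1-Lipschitz and odd, so it has mean zero under every centered Gaussian. This proves the claim. ∎
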